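\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{proposition}[defn]{Proposition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calS}{\mathcal{S}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\numberwithin{table}{section}

\begin{document}

\title[K3 fibrations with arbitrary monodromy]{Calabi-Yau threefolds fibred by high rank K3 surfaces with arbitrary monodromy}
\author{Claude}
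\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the integers $n$ for which a Calabi-Yau threefold has a non-isotrivial K3 fibration whose very general fibre has N\'eron-Severi lattice $H\oplus E_8\oplus E_8\oplus\langle-2n\rangle$, with no hypothesis on the monodromy. For smooth threefolds the answer is $n\leq 24$ or $n\in\{26,28,30,33,35\}$. Allowing terminal singularities adds exactly one value, $n=42$. For arbitrary fibres of Picard rank $19$, and terminal total spaces, we show that the transcendental lattices give rise to exactly $33$ quaternion algebras.
\end{abstract}
\maketitle

\section{Introduction}

This paper asks which K3 surfaces of Picard rank $19$ can be the fibres of a non-isotrivial fibration on a Calabi-Yau threefold.

Our starting point is the work of Doran, Harder, Novoseltsev and Thompson \cite{DHNT} on the lattices
\[M_n:=H\oplus E_8\oplus E_8\oplus\langle-2n\rangle.\]
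They consider such fibrations on smooth Calabi-Yau threefolds, assuming that the very general fibre has N\'eron-Severi lattice $M_n$ \emph{and that the monodromy acts trivially on this lattice}. They prove \cite[Theorem 2.12]{DHNT} that $n\leq 17$ or $n\in\{19,23\}$, and they construct examples, some of them singular, for $2\leq n\leq 9$ and $n=11$.

We remove the hypothesis on the monodromy and obtain a condition that is both necessary and sufficient. Our main results (Theorems \ref{thm:main} and \ref{thm:smooth}) show that $M_n$ occurs on a Calabi-Yau threefold if and only if $n$ belongs to
\[\calN:=\{1,2,\ldots,24\}\cup\{26,28,30,33,35,42\},\]
and that it occurs on a smooth Calabi-Yau threefold if and only if $n\in\calN\setminus\{42\}$. The eleven new values appear because the Atkin-Lehner involutions can be realized by monodromy on the N\'eron-Severi lattice. The K3 surfaces then form a family over the full Atkin-Lehner quotient of $X_0(n)$.

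The method is not confined to $M_n$. The even Clifford algebra of a transcendental lattice $T$ of rank $3$ is an indefinite quaternion algebra over $\QQ$, whose discriminant $D(T)$ classifies $T\otimes\QQ$ up to scaling. Theorem \ref{thm:main} also shows that the discriminants occurring on Calabi-Yau threefolds are exactly the elements of
\begin{align*}\calD:=\{&1,6,10,14,15,21,22,26,33,34,35,38,39,46,51,55,57,58,\\&62,65,69,74,82,86,210,330,390,462,510,546,570,690,714\}.\end{align*}
When $\frac12\det T$ is squarefree, Theorem \ref{thm:criterion} decides whether $T$ itself occurs. We do not list all lattices that occur with a given $D(T)$, and for $D(T)>1$ we do not decide when the threefold can be smooth.

Several ingredients have earlier sources. Monodromy on the N\'eron-Severi lattice is studied in \cite{DHNT15}, and the signs $\chi_b$ below play the role of the homological invariant used by Kooistra and Thompson \cite{KT} for $M_1$. Lemma \ref{lem:degree} is a form of the canonical bundle formula; compare \cite{Fu,DHT,STZ}. The normal form in Lemma \ref{lem:E8} is the classical unfolding of the $E_{12}$ singularity \cite{Lo}. Our treatment of cusps rests on the work of Friedman and Scattone \cite{FS}; projective models of $M_n$-polarized degenerations are studied in \cite{HL}. Finally, fibred Calabi-Yau threefolds are known to be bounded \cite{EFGMS}, although that result gives no list of lattices.

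\subsection{Structure of the paper}
Section \ref{sec:bound} derives the necessary conditions from the growth of the volume form near the singular fibres. Section \ref{sec:families} constructs families with prescribed monodromy and shows that their minimal models are Calabi-Yau. Section \ref{sec:smooth} settles smoothness for the lattices $M_n$.

\begin{remark}
As in \cite{DHNT}, a \emph{Calabi-Yau threefold} $X$ is projective, may have $\QQ$-factorial terminal singularities, and satisfies $\omega_X\cong\calO_X$ and $H^1(X,\calO_X)=0$. Root lattices are negative definite, a \emph{root} is a vector of norm $-2$, and $s_v$ is the reflection in $v$. We write $\Lambda$ for the K3 lattice and $\Delta$ for a small disc.
\end{remark}

\section{A bound on the transcendental lattice}\label{sec:bound}

Let $T$ be an even lattice of signature $(2,1)$. It has a primitive embedding in $\Lambda$, unique up to isometry \cite[Theorem 1.14.4]{Ni}, and we put $N:=T^\perp$. We have $N\cong M_n$ if and only if $T$ is isomorphic to $T_n:=H\oplus\langle 2n\rangle$. We give $T_n$ the basis $e_1,e_2,f$, with $e_1^2=e_2^2=0$, $(e_1,e_2)=1$ and $f^2=2n$.

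A \emph{fibration of type $T$} is a non-isotrivial K3 fibration $\pi\colon X\to\PP^1$ of a terminal projective threefold, whose very general fibre has transcendental lattice $T$. The choice of base is no restriction when $X$ is Calabi-Yau.

\subsection{The functional invariant and the volume form}

Identify a component of the period domain of $T$ with $\HH$. Its stabilizer in $\mathrm{O}(T)$ is $\mathrm{O}^+(T)=\{\pm1\}\times\Gamma_T$, where $\Gamma_T\subset\mathrm{PSL}_2(\RR)$ consists of the elements of determinant $1$. Writing $T\otimes\RR$ as $\mathrm{Sym}^2\RR^2$ gives a period vector $\omega(\tau)$, quadratic in $\tau$. The expression $\omega(\tau)/d\tau$ is invariant under $\mathrm{PSL}_2(\RR)$, and $(\omega,\bar\omega)$ is a constant multiple of $(\operatorname{Im}\tau)^2$.

Let $\Gamma\supseteq\Gamma_T$ be a Fuchsian group and let $C_\Gamma$ be the compactification of $\HH/\Gamma$. Each point of $C_\Gamma$ has an order $\kappa$, which is infinite at cusps. Put
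\[a(\Gamma):=\deg K_{C_\Gamma}+\sum\Big(1-\frac1\kappa\Big),\qquad \wt(\Gamma):=\#\{\kappa=2\}+2\,\#\{\kappa>2\}.\]
When $C_\Gamma$ is rational, these are related by
\begin{equation}\label{eq:wt}\tfrac12\wt(\Gamma)-2=a(\Gamma)+\sum_{2<\kappa<\infty}\frac1\kappa.\end{equation}

The periods of a fibration of type $T$ define a finite map $g\colon\PP^1\to C_\Gamma$, of degree $d$ say. For $b\in\PP^1$, let $\mu_b$ be the ramification index of $g$ at $b$ divided by the order of $g(b)$. Let $\chi_b$ be the determinant of the local monodromy on $T$. Define $\theta_b\in[0,1)$ to be the fractional part of $\mu_b$ if $\chi_b=1$, and of $\mu_b+\frac12$ if $\chi_b=-1$. Throughout, $z$ denotes a local coordinate at $b$.

\begin{lemma}\label{lem:degree}
Let $\Omega$ be a nonzero rational section of $\pi_*\omega_X$. There are numbers $\beta_b\equiv\theta_b\bmod\ZZ$, with $\sum\beta_b=2-d\,a(\Gamma)$, such that the fibrewise $L^2$-norm $\|\Omega/dz\|$ is comparable near $b$ to $|z|^{-\beta_b}$, multiplied by $|\log|z||$ if $g(b)$ is a cusp. Consequently
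\begin{equation}\label{eq:degree}\deg\pi_*\omega_X=d\,a(\Gamma)+\sum_b\theta_b-2.\end{equation}
\end{lemma}
\begin{proof}
Write $\Omega/dz=F(z)\,\omega(\tau(z))$. Then $F\tau'\,dz^2$ is a quadratic differential defined up to sign, and its sign changes by $\chi_b$ around $b$. Up to a constant,
\[\|\Omega/dz\|=|F\tau'|\cdot\frac{\operatorname{Im}\tau}{|\tau'|}.\]
The last factor is comparable to $|z|^{1-\mu_b}$, multiplied by $|\log|z||$ at a cusp. The left side is bounded by a power of $|z|$, so $(F\tau')^2$ is meromorphic. Thus $F\tau'$ has an order $\nu_b\in\frac12\ZZ$, which is an integer exactly when $\chi_b=1$. Put $\beta_b=\mu_b-1-\nu_b$. We have $\sum\nu_b=-4$, and $\sum(1-\mu_b)=2+d\,a(\Gamma)$ by the Hurwitz formula. This proves the first statement.

A $3$-form is holomorphic if and only if it is locally square integrable. So $\Omega$ has order $-\lfloor\beta_b\rfloor$ at $b$ as a section of $\pi_*\omega_X$, and \eqref{eq:degree} follows.
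\end{proof}

\begin{proposition}\label{prop:bound}
If a Calabi-Yau threefold has a fibration of type $T$, then $C_\Gamma$ is rational, $d\,a(\Gamma)+\sum\theta_b=2$, and $\wt(\Gamma)\leq8$.
\end{proposition}
\begin{proof}
The curve $C_\Gamma$ is dominated by $\PP^1$, and the equality is \eqref{eq:degree}. If $d=1$, then $\theta_b\geq1/\kappa$ at each point of finite order $\kappa>2$, so \eqref{eq:wt} gives $\wt(\Gamma)\leq8$. If $d\geq2$, then $a(\Gamma)\leq1$. With $k=\#\{\kappa=2\}$ and $k'=\#\{\kappa>2\}$, this gives $3k+4k'\leq18$, and hence $k+2k'\leq8$.
\end{proof}

\subsection{Modular curves and Shimura curves}

Let $D$ be the discriminant of an indefinite quaternion algebra over $\QQ$ and let $n$ be prime to $D$. Let $\Gamma_{D,n}$ be generated by the norm one units of an Eichler order of level $n$ and all the Atkin-Lehner elements $w_Q$. Its quotient curve is denoted $X_0^D(n)^*$, and
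\begin{equation}\label{eq:area}a(\Gamma_{D,n})=\frac16\prod_{p\mid D}\frac{p-1}2\prod_{p^i\|n}\frac{p^{i-1}(p+1)}2.\end{equation}
We use the following standard facts; see \cite[Section 7]{Do}, \cite{Vo} and \cite{Bo}.
\begin{enumerate}
\item We have $\Gamma_{T_n}=\Gamma_{1,n}$. The element $w_Q$ acts on the $p$-part of $T_n^\vee/T_n$ by $-1$ if $p\mid Q$, and trivially otherwise.
\item If $\det T=-2m$ with $m$ squarefree, then $\Gamma_T=\Gamma_{D,n}$, where $D=D(T)$ and $Dn=m$. Every pair $(D,n)$ with $n$ squarefree arises in this way.
\item Every $\Gamma_T$ lies in a conjugate of $\Gamma_{D(T),n}$ for some squarefree $n$.
\item The curve $X_0^D(n)^*$ has at most one point of order $3$ or $6$, at most one of order $4$, and no others of finite order greater than $2$.
\end{enumerate}

\begin{proposition}\label{prop:lists}
If a Calabi-Yau threefold has a fibration of type $T$, then $D(T)\in\calD$, and $n\in\calN$ in the case $T=T_n$. Conversely, the groups $\Gamma_{1,n}$ with $n\in\calN$ and $\Gamma_{D,1}$ with $D\in\calD$ have genus $0$ and $\wt\leq8$.
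\end{proposition}
\begin{proof}
By \eqref{eq:area}, we have $a(\Gamma_{1,n})\leq2$ exactly for $n\in\calN$, and $a(\Gamma_{D,1})\leq2$ exactly for $D\in\calD\cup\{94\}$. All these groups have genus $0$ \cite{CN,LMR,PS}. By (4), the sum in \eqref{eq:wt} belongs to $\{0,\frac16,\frac14,\frac13,\frac5{12},\frac7{12}\}$. The left side of \eqref{eq:wt} lies in $\frac12\ZZ$, so one of these groups has $\wt>8$ if and only if $a=\frac{23}{12}$. This happens only for $\Gamma_{94,1}$.

Now apply Proposition \ref{prop:bound} to the groups in (1) and (3), noting that $a(\Gamma_{D,n})\geq\frac32a(\Gamma_{D,1})$ when $n>1$.
\end{proof}

\section{Modular families of K3 surfaces with monodromy}\label{sec:families}

We turn to the converse. From now on $A:=T^\vee/T$ is cyclic, of order $2m$. This holds for the lattices in (1) and (2) above.

\subsection{Extending the monodromy to the K3 lattice}\label{sec:lattice}

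For a prime power $q\|m$, let $A_q$ be the corresponding primary part of $A$, which has order $q$ or $2q$. An isometry $\gamma$ of $T$ acts on $A_q$ by a sign $\epsilon_q(\gamma)$. A generator $\xi_q$ of $A_q$ satisfies $2\xi_q^2\equiv c_q/q\bmod\ZZ$, where $c_q$ is a unit modulo $q$, well defined up to squares. For $T_n$ we may take $c_q=n/q$.

Call a lattice $K_q$ \emph{admissible} if $K_q=J(-2)$, where $J$ is a positive definite integral lattice without vectors of norm $1$, and $J^\vee/J$ is cyclic of order $q$ with a generator $\ell_q$ of norm $c_q/q$ modulo $\ZZ$. Put $L_q:=J^\vee(-2)=2K_q^\vee$.

Given a set $I$ of such prime powers, and an admissible $K_q$ for each $q\in I$, put
\[K:=\bigoplus_{q\in I}K_q,\qquad L:=\bigoplus_{q\in I}L_q,\qquad P:=(T\oplus K)+\sum_{q\in I}\ZZ(2\xi_q+\ell_q).\]
Then $K$ has no roots, $P$ is even, and $T$ and $K$ are primitive in $P$. Let $G_I\subseteq\mathrm{O}^+(T)$ be the subgroup on which $\epsilon_q=1$ for all $q\notin I$.

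\begin{lemma}\label{lem:extend}
If $\rank K\leq8$, then $P$ embeds primitively in $\Lambda$, and $N^\vee\cap K_\QQ=L$. The action of $G_I$ on $T$ extends to an action on $\Lambda$ which is $\epsilon_q$ on $K_q$ and trivial on $P^\perp$.
\end{lemma}
\begin{proof}
The embedding exists by \cite[Theorem 1.12.4]{Ni}, because $\rank P\leq11$. Since $\Lambda$ is unimodular, $N^\vee\cap K_\QQ$ is the projection of $P$ to $K_\QQ$, which is $L$.

The stated action preserves $P$, so it suffices to show that it is trivial on $P^\vee/P$. Let $y+\sum x_q\in P^\vee$, with $y\in T^\vee$ and $x_q\in K_q^\vee$. Let $i_q\xi_q$ be the component of $y$ in $A_q$, and write $2x_q\equiv j_q\ell_q\bmod K_q$. Pairing with $2\xi_q+\ell_q$ gives $(i_q-j_q)c_q/q\in\ZZ$, so $i_q\equiv j_q\bmod q$. Modulo $T\oplus K$, an element $\gamma\in G_I$ therefore moves our vector by $-\sum i_q(2\xi_q+\ell_q)$, summed over those $q$ with $\epsilon_q(\gamma)=-1$. This lies in $P$.
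\end{proof}

\begin{lemma}\label{lem:small}
Suppose that $a(\Gamma_T)\leq2$, and that $T=T_n$ or $m$ is squarefree. There are admissible lattices $K_q$ of rank at most $3$ for all $q\|m$. Their ranks have sum at most $6$, unless $m$ is squarefree with exactly three odd prime factors. In that case the ranks at the odd primes are at most $2,2,3$, and $K_2$, if present, has rank $1$.
\end{lemma}
\begin{proof}
For $c_q=1$, take $J=\langle q\rangle$. For $c_q=c$ dividing $q+1$, take the lattice with Gram matrix $\left(\begin{smallmatrix}(q+1)/c&1\\1&c\end{smallmatrix}\right)$. For $c_q=-1$ and $8\nmid q$, take the orthogonal complement of a primitive vector of norm $q$ in $\ZZ^4$. In each case discard any summands $\langle1\rangle$.

By \eqref{eq:area}, the primes dividing $m$ are at most $47$, at most three of them are odd, and at most one is $7\bmod8$. A quadratic nonresidue is given by $2$ for $p\equiv\pm3\bmod8$, by $3$ for $p=17,41$, and by $-1$ for $p\equiv7\bmod8$. This deals with primes. If $n\in\calN$ is not squarefree, it has at most two prime factors, and the only further pairs $(q,c_q)$ with $c_q\neq1$ are $(4,-1)$, $(8,3)$ and $(9,2)$.
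\end{proof}

Call $h\in P^\perp$ \emph{generic} if $h^2>0$ and $h$ is orthogonal to no nonzero vector of $(P^\perp)^\vee$ of norm at least $-2$. This excludes a locally finite set of hyperplanes. A root orthogonal to a generic $h$ and to a period $\omega(\tau)$ has components of nonpositive norm in $T_\QQ$, $K_\QQ$ and $P^\perp_\QQ$. It therefore lies in $P$, and its component in $T_\QQ$ is nonzero. Such roots exist for only finitely many $\tau$ modulo $\Gamma_T$.

Suppose that we are given a finite map $g\colon\PP^1\to C_{\Gamma_T}$ and, over a dense Zariski open set $U$, a lift to $G_I$ of the monodromy $\pi_1(U)\to\Gamma_T$. Lemma \ref{lem:extend} gives a variation of Hodge structure with fibre $\Lambda$ in which $h$ is invariant. Shrink $U$ to avoid the points just mentioned. By the Torelli theorem, surjectivity of the period map and Borel's algebraicity theorem, this variation comes from a projective family of K3 surfaces over $U$ on which $h$ is ample. A smooth compactification is a fibration of type $T$.

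If $g(b)$ is not a cusp, the local monodromy $\sigma$ at $b$ has finite order $k$. After the base change $z=t^k$, the family extends uniquely to a family $\calS\to\Delta$ of K3 surfaces with Du Val singularities on which $h$ is ample, and the deck group acts on $\calS$; see \cite[Section 2]{AE}. The singularities of $\calS_0$ correspond to the roots orthogonal to $h$ and to the limiting period $\omega_0$.

\subsection{The singular fibres}

Say that $b$ is \emph{good} if some smooth model over a disc about $b$ carries a holomorphic $3$-form that does not vanish identically on the fibre over $b$.

\begin{lemma}\label{lem:good}
Let $X\to\PP^1$ be a $\QQ$-factorial relative minimal model. If $b$ is good, then $K_X$ is trivial near $X_b$. If every point is good and $d\,a(\Gamma_T)+\sum\theta_b=2$, then $X$ is Calabi-Yau.
\end{lemma}
\begin{proof}
The divisor of the given form on $X$ is effective, supported on $X_b$, and relatively nef. So it is a rational multiple of $X_b$. If this multiple were positive then, $X$ being terminal, the form would vanish along every divisor over $b$ on every smooth model. So the divisor is zero.

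If all points are good, then $\omega_X=\pi^*\pi_*\omega_X$, which is trivial by \eqref{eq:degree}. A holomorphic $1$-form on a resolution vanishes on the general fibre and so comes from $\PP^1$. Hence $H^1(X,\calO_X)=0$.
\end{proof}

\begin{lemma}\label{lem:E8}
If the local monodromy $\sigma$ at $b$ fixes pointwise a sublattice of $N$ of rank at least $16$, then $b$ is good.
\end{lemma}
\begin{proof}
The complement of $N^\sigma$ in $\Lambda$ has rank at most $6$. It embeds primitively in $H^{\oplus2}\oplus E_8$, and its embedding in $\Lambda$ is unique \cite[Theorems 1.12.4 and 1.14.4]{Ni}. So $N^\sigma\supset H\oplus E_8$. Move an open cone of this sublattice into the nef cone by an element of the Weyl group. Each Weyl orbit has only one nef member, so the image is still fixed by $\sigma$.

Over the field of meromorphic germs at $b$, the fibre therefore has an elliptic fibration with a section and a fibre of type $II^*$. After scaling and translating, its equation is
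\[y^2=x^3+\phi_4(s)x+s^7+\phi_5(s),\qquad\deg\phi_i\leq i.\]
Give $s,x,y$ the weights $6,14,21$. The eleven coefficients $u_i$ then have positive weights $m_i$. Rescaling by a power of $z$, we arrange that $\beta:=\min\operatorname{ord}(u_i)/m_i$ lies in $[0,1)$. Put $\alpha=dx\wedge ds/y$. The form $\alpha\wedge dz$ has order zero along the divisor $z=0$ of this hypersurface, so it suffices to show that it is square integrable.

After a base change, rescale by $z^\beta$. Then $\alpha=z^{-\beta}\alpha'$, where $\alpha'$ is the corresponding form on a family whose coefficients have finite limits, not all zero. The limiting Weierstrass surface has Du Val singularities unless $\phi_4=c(s-s_0)^4$ and $s^7+\phi_5=(s-s_0)^6(s+6s_0)$. In that case $(c,s_0)\neq(0,0)$, so the cubic $x^3+cx+7s_0$ has no triple root, and the singularity over $s_0$ is simple elliptic or a cusp. The limit is thus log canonical. By inversion of adjunction, $\|\alpha'\|$ is bounded by a power of $|\log|z||$. Since $\beta<1$, the form $\alpha\wedge dz$ is square integrable.
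\end{proof}

\begin{lemma}\label{lem:involution}
Suppose that the local monodromy $\sigma$ at $b$ is an involution, with anti-invariant lattice $R\subset\Lambda$.
\begin{enumerate}
\item If $\sigma\omega_0=-\omega_0$, then $b$ is good.
\item If $\sigma\omega_0=\omega_0$ and $R$ contains no primitive copy of $E_8(2)$, then the deck involution acts trivially on $\calS_0$, and $b$ is good.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), the deck involution preserves a volume form on $\calS$ and acts freely at the general point of $\calS_0$. The form descends to a square integrable form of order zero along the image of $\calS_0$.

In (2), the deck involution induces a symplectic automorphism $\iota$ of the minimal resolution of $\calS_0$. Let $W$ be the finite Weyl group of the exceptional curves. Then $\iota^*\in W\sigma$, and $\iota^*$ preserves the dominant chamber of $W$. If $\sigma\xi=\xi$, it follows that $\iota^*$ fixes the dominant member of $W\xi$. So $\Lambda^\sigma$ is covered by the finitely many $W$-translates of $\Lambda^\iota$, and hence lies in one of them. Thus $R$ contains a translate of the anti-invariant lattice of $\iota$, which is $E_8(2)$ if $\iota\neq1$ \cite[Section 5]{Mo}. Hence $\iota=1$, and the quotient of $\calS$ is again a family of K3 surfaces with Du Val singularities.
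\end{proof}

\subsection{Application to Calabi-Yau threefolds}

\begin{theorem}\label{thm:criterion}
Suppose that $T=T_n$, or that $\frac12\det T$ is squarefree. There is a Calabi-Yau threefold with a fibration of type $T$ if and only if $C_{\Gamma_T}$ is rational and $\wt(\Gamma_T)\leq8$.
\end{theorem}
\begin{proof}
Necessity is Proposition \ref{prop:bound}. For sufficiency, note that $a(\Gamma_T)\leq2$ by \eqref{eq:wt}. Let $I$ contain every $q\|m$, so that $G_I=\mathrm{O}^+(T)$, and take the $K_q$ from Lemma \ref{lem:small}. Let $g$ be an isomorphism. Set $\chi_b=-1$ at the points of order $2$ and at $8-\wt(\Gamma_T)$ further general points, and $\chi_b=1$ elsewhere. The number of minus signs is even, so this defines a lift of the monodromy. By \eqref{eq:wt} we have $a(\Gamma_T)+\sum\theta_b=2$. It remains to show that every point is good.

The added points are good by Lemma \ref{lem:involution}(1), and points with trivial monodromy are good by Lemma \ref{lem:E8}. At a point of order $3$, $4$, $6$ or $\infty$, the monodromy $\gamma$ on $T$ has $\det(\gamma+1)=2$, $4$, $6$ or $8$ respectively. This number is divisible by $|A_q|$ whenever $\epsilon_q(\gamma)=-1$. There is thus at most one such $q$, and Lemma \ref{lem:E8} applies.

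At a point of order $2$ the monodromy on $T$ is a reflection $s_v$, where $v$ is primitive and $v^2=-2k<0$. Here $v/k\in T^\vee$, so $k\mid2m$, and $\epsilon_q(s_v)=1$ when $q$ is prime to $k$. The space $R_\QQ$ is spanned by $v$ and the $K_q$ with $\epsilon_q(s_v)=-1$. Suppose that $R$ contains a primitive $E_8(2)$. By Lemma \ref{lem:small}, $m$ is squarefree with three odd prime factors, and all three divide $k$.

If $k$ is odd, then $\rank R\leq8$, so $R=E_8(2)$. This contradicts $4\nmid v^2$. If $k$ is even, then $k\in\{m,2m\}$. As $(v,T)$ is $k\ZZ$ or $2k\ZZ$, the complement of $v$ in $T$ has determinant $4m/k$ or $m/k$. It is even and positive definite, so $k=m$ and it has an orthogonal basis $a_1,a_2$ with $a_i^2=2$. Since $4\mid v^2$, we get
\begin{equation}\label{eq:order4}T=\big\langle a_1,\ a_2,\ \tfrac12(a_1+a_2+v)\big\rangle.\end{equation}
The rotation $a_1\mapsto a_2\mapsto-a_1$ preserves this lattice, so the point has order $4$, again a contradiction. Therefore Lemma \ref{lem:involution}(2) applies.
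\end{proof}

Combining this with Proposition \ref{prop:lists} gives the first classification.

\begin{theorem}\label{thm:main}
There is a Calabi-Yau threefold with a non-isotrivial K3 fibration whose very general fibre has N\'eron-Severi lattice $M_n$ if and only if $n\in\calN$. There is one whose very general fibre has Picard rank $19$ and $D(T)=D$ if and only if $D\in\calD$.
\end{theorem}

\section{Constructing smooth Calabi-Yau threefolds}\label{sec:smooth}

This section proves the following.

\begin{theorem}\label{thm:smooth}
There is a smooth Calabi-Yau threefold with a non-isotrivial K3 fibration whose very general fibre has N\'eron-Severi lattice $M_n$ if and only if $n\in\calN\setminus\{42\}$.
\end{theorem}

\subsection{The obstruction for $n=42$}

\begin{proposition}\label{prop:42}
No smooth Calabi-Yau threefold has a fibration of type $T_{42}$.
\end{proposition}
\begin{proof}
Let $X$ be such a threefold, with volume form $\Omega$ and ample class $h$. As $a(\Gamma_T)=2$, Proposition \ref{prop:bound} gives $d=1$ and $\theta_b=0$ for all $b$. In particular all finite orders $\kappa$ are at most $2$.

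Let $b$ be a point other than a cusp. By Lemma \ref{lem:degree}, $\|\Omega/dz\|$ is bounded near $b$. It follows that $(X,X_b)$ is plt. Indeed, otherwise the connectedness theorem gives, on a log resolution, a divisor of negative log discrepancy or two intersecting divisors of log discrepancy zero, and either makes the norm unbounded. So $X_b$ is a K3 surface with Du Val singularities. Its vanishing roots are the roots orthogonal to $h$ and $\omega_0$.

At a singularity with Coxeter number $c$, the function $z$ on the smooth threefold $X$ is quasi-homogeneous, with weights summing to $1+1/c$. So the least order in $z$ of a vanishing period is $1/c$. On the other hand, a period $(\delta,\omega(\tau))$ that vanishes at $b$ is identically zero or has order $1/\kappa$. Hence $c=\kappa$. Away from the cusp, singular fibres therefore occur only at points of order $2$, and they have only nodes.

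The vector $v=14e_1-28e_2+3f$ has $v^2=-28$ and $(v,T)=14\ZZ$, so $s_v$ defines a point of order $2$. The monodromy there is the product of the reflections in the orthogonal vanishing roots $\delta_i$, and it acts on $T$ as $s_v$. So $v=\sum a_i\delta_i$ with $\sum a_i^2=14$. The projection of $\delta_i$ to $T^\vee$ is $a_iv/14\neq0$, so we may take the $a_i$ to be positive integers.

The vector $y=e_1-2a_i^2e_2+\frac{3a_i}{14}f$ has the same norm and the same class in $A$ as $a_iv/14$. So $\delta_i-a_iv/14+y$ is a root orthogonal to $h$, and it is a vanishing root at the point of $\HH$ orthogonal to $y$. That point must have order $2$, so $s_y(e_2)=e_2+14y/a_i^2$ lies in $T$. This forces $a_i=1$, and there are $14$ nodes.

Let $R$ be the saturation of $\bigoplus\ZZ\delta_i$. A nonempty even set of disjoint smooth rational curves on a K3 surface has $8$ or $16$ members \cite{NiK}. So $R/\bigoplus\ZZ\delta_i$ is a binary code of length $14$ whose nonzero words have weight $8$, and it has dimension at most $3$. Hence $R^\vee/R$ is $2$-elementary of rank at least $8=\rank R^\perp$, which gives $(R^\perp)^\vee=\frac12R^\perp$.

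Now $u=e_1+2e_2$ lies in $R^\perp$, so $\Lambda$ contains a vector $\xi=\frac12(u+\sum m_i\delta_i)$ with $m_i\in\ZZ$. But $\xi^2=1-\frac12\sum m_i^2$ and $(\xi,e_2)=\frac12(1+\sum m_i)$ cannot both be integers.
\end{proof}

\subsection{The choice of monodromy}\label{sec:choice}

Smooth examples with $n=1$ are given in \cite[Theorem 5.20]{DHNT15}. Suppose that $2\leq n\leq17$ or $n\in\{19,23\}$, and take $I=\emptyset$. We obtain a family with trivial monodromy on $N$ over the Fricke quotient $\HH/G_\emptyset$. By \cite[Section 2]{DHNT}, its base is rational and its total space has geometric genus $0$ or $1$. So the degree \eqref{eq:degree} is $-1$ or $0$. In the first case, pull back by a double cover branched at two general points, which makes the degree $0$. Lemmas \ref{lem:good} and \ref{lem:E8} now give a Calabi-Yau threefold $X$.

A $\QQ$-factorial terminal Calabi-Yau threefold is smoothable \cite{NS}. Line bundles extend to the smoothing because $H^2(\calO_X)=0$. The fibration extends because $H^1(\calO_X(F))=0$ for a general fibre $F$. It remains non-isotrivial and $N$ remains algebraic, so it still has type $T_n$.

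Ten values remain, and they are listed in Table \ref{tab:data}. There $\kappa_Q$ denotes a point of order $\kappa$ whose stabilizer is generated by an element of $w_Q\Gamma_0(n)$, and exponents count repetitions. These lists follow from the fixed point formulas for $w_Q$; see \cite{Og} and \cite[Section 2.2]{PS}.

\begin{table}[ht]
\begin{tabular}{|c|c|l|c|l|}
\hline
$n$ & $a(\Gamma_T)$ & Orbifold points & $p$ & $K$\\
\hline
$18$ & $3/2$ & $2_2,\ 2_9,\ 2_{18},\ \infty_1^2$ & $3$ & $A_1(2)$\\
$20$ & $3/2$ & $2_4,\ 2_{20}^2,\ \infty_1,\ \infty_4$ & $5$ & $D_5(2)$\\
$21$ & $4/3$ & $2_3,\ 2_{21}^2,\ 6_3,\ \infty_1$ & $3$ & $A_6(2)$\\
$22$ & $3/2$ & $2_2,\ 2_{11}^3,\ 2_{22},\ \infty_1$ & $11$ & $A_1(2)$\\
$24$ & $2$ & $2_8^2,\ 2_{24}^2,\ \infty_1^2$ & $2$ & $A_2(2)$\\
$26$ & $7/4$ & $2_{13},\ 2_{26}^3,\ 4_2,\ \infty_1$ & $13$ & $A_1(2)$\\
$28$ & $2$ & $2_7^3,\ 2_{28},\ \infty_1,\ \infty_4$ & $7$ & $A_3(2)$\\
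$30$ & $3/2$ & $2_5,\ 2_6,\ 2_{15}^2,\ 2_{30},\ \infty_1$ & $3$ & $A_1(2)\oplus A_4(2)$\\
$33$ & $2$ & $2_{11}^4,\ 2_{33}^2,\ \infty_1$ & $11$ & $A_2(2)$\\
$35$ & $2$ & $2_5^2,\ 2_{35}^4,\ \infty_1$ & $5$ & $A_6(2)$\\
\hline
\end{tabular}
\caption{Data for the smooth examples. The last column consists of rescaled root lattices.}\label{tab:data}
\end{table}

Let $I$ consist of the prime powers $q\|n$ that are prime to the listed $p$. Using $c_q=n/q$, one checks that the summands of $K$ are admissible. The group $G_I$ maps isomorphically to $\Gamma_T$, so each generic $h$ gives a family over $C_{\Gamma_T}$. At $\kappa_Q$ we have $\chi_b=-1$ exactly when $p\mid Q$. The table then gives
\begin{equation}\label{eq:two}a(\Gamma_T)+\sum\theta_b=2.\end{equation}

The lattices $K$ are chosen so that $L$ has few short vectors. The only $x\in L$ with $-2<x^2<0$ are the minimal vectors of a summand $L_q$ with $K_q=A_{q-1}(2)$. These have norm $-2+2/q$. In particular,
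\begin{equation}\label{eq:min}x^2\leq-1\quad\text{for all nonzero }x\in L.\end{equation}

An \emph{$h$-model} at $b$ is an extension of the family over a disc about $b$, with smooth total space and trivial canonical bundle, on which a multiple of $h$ extends to a relatively ample line bundle. We construct one at each point.

\subsection{Fibres over points of finite order}

\begin{proposition}\label{prop:interior}
Every point of finite order, other than $4_2$, has an $h$-model for every generic $h$.
\end{proposition}
\begin{proof}
Let $y+x$ be a root orthogonal to $h$ and $\omega_0$, with $y\in T^\vee$ and $x\in L$. Then $y^2<0$. So either $x=0$, in which case put $q=1$, or $x$ is one of the minimal vectors above. In both cases $v=qy$ is primitive in $T$, of norm $-2q$, and $s_v$ is an element of $G_I$ fixing $\omega_0$. As $\omega_0$ determines $\pm v$, all such roots have the form $\pm(v/q+x_i)$, where the $x_i$ are the $q$ shortest vectors in $x+K$. These roots are mutually orthogonal. Thus $\calS_0$ has only nodes, and it is smooth unless the deck group contains a reflection.

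If the deck group does contain a reflection, then this acts trivially on $\calS_0$ by Lemma \ref{lem:involution}(2), since $\rank K\leq6$. Replace $\calS$ by the quotient. Near a node it has an equation $u_1^2+u_2^2+u_3^2=\phi(t^2)$, and the vanishing period is comparable to $\sqrt\phi$. This period is $(v,\omega)/q$, which has order $1$ in $t$. So $\phi$ has a simple zero and the quotient is smooth.

The group that remains is trivial, or has order $2$ and negates both $\omega_0$ and $t$, or comes from the point $6_3$. In the last case a generator multiplies $t$ by a primitive sixth root of unity $\zeta$ and the $2$-form by $-\zeta$, so it preserves $\omega\wedge d(t^2)$. In every case a volume form is preserved, and the quotient has a projective crepant resolution \cite{BKR}.
\end{proof}

\begin{proposition}\label{prop:26}
For $n=26$, the point $4_2$ has an $h$-model for some generic $h$.
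\end{proposition}
\begin{proof}
At this point $T$ has the form \eqref{eq:order4}, with $v^2=-52$. Write $K=\ZZ u$. The monodromy rotates $a_1,a_2$, negates $u$, and fixes $v$ and $P^\perp$. Its coinvariant lattice is $\langle a_1,a_2,\frac12(a_1+a_2+u)\rangle\cong T_2$, and $P$ is generated by this and $\frac12(u+v)$.

Let $S$ be the minimal resolution of the quartic $w^4=x_1x_2x_3(x_1+x_2+x_3)$, which has six $A_3$ points. The invariant lattice of $w\mapsto iw$ has rank $19$. It is generated by the four lines in $w=0$ and the exceptional curves, and it is the lattice $M_2$ of the mirror quartic. So $S$ is the K3 surface at the unique point of order $4$ for $T_2$.

The primitive embedding of $P$ in $\Lambda$ is unique. We may therefore identify $\Lambda$ with $H^2(S,\ZZ)$ so that the monodromy generates this automorphism group, and $v$ is any chosen vector of $M_2$ with $v^2=-52$ and $(v,M_2)=2\ZZ$. Choose three of the lines. Let $v$ be the sum of the six end curves in the chains over their intersection points, plus twice the sum of five disjoint curves in the other chains. This has the required properties, and is orthogonal to the hyperplane class.

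Over the cover $z=t^4$, our family is thus birational to an equivariant deformation of the quartic. The automorphism multiplies the $2$-form by $i$ and fixes $v$, so it multiplies $t$ by $i$. Substituting $tw$ for $w$ gives a model
\[x_1x_2x_3(x_1+x_2+x_3)=z\,F(x_1,x_2,x_3,w,z),\qquad F(0,0,0,1,0)=1,\]
whose relative $2$-form is a unit times $\omega/t$. This threefold is smooth at the common point of the four planes over $z=0$. Along their double lines it has local equations $u_1u_2=z\phi(u_3,z)$, with $\phi(u_3,0)\not\equiv0$. Blow up the planes in turn. This is a small projective modification, after which the only singularities have the form $u_1u_2=\phi(u_3,z)$.

If two zeros of $\phi$ collide at $z=0$, their difference is comparable to $(\delta,\omega)/t$ for a vanishing cycle $\delta$. Since this tends to zero, $\delta$ is orthogonal to $\omega_0$ and to $v$, and hence to $T$. So the two zeros coincide identically. The singular locus therefore consists of smooth curves of constant transversal type $A_r$, and blowing up resolves them crepantly.

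The ample classes of the resulting model restrict to an open cone in the invariant part $P^\perp_\QQ$ of $N_\QQ$. This cone contains a generic $h$.
\end{proof}

\subsection{Fibres over cusps}

We recall the theory of Type III Kulikov models $Y\to\Delta$ from \cite{FS}; see also \cite[Sections 3, 4 and 7]{AE}. The components $V_i$ of $Y_0$ may meet themselves. Let $\calH=\bigoplus H^2(V_i^\nu,\ZZ)$, where $V_i^\nu$ is the normalization. For a double curve $B$, let $d_B\in\calH$ be the difference of its two preimages. Let $\widetilde\Lambda\subset\calH$ be the orthogonal complement of all the $d_B$, and let $\Xi\subset\widetilde\Lambda$ be spanned by the classes of the $\calO_Y(V_i)$.
\begin{enumerate}
\item[(K1)] The logarithm of the monodromy is $\xi\mapsto(\xi,e)\lambda-(\xi,\lambda)e$. Here $e$ is primitive isotropic, $\lambda\in e^\perp/e$, and $\lambda^2$ is the number of triple points. The radical of $\widetilde\Lambda$ is $\Xi$, and $\widetilde\Lambda/\Xi\cong\lambda^\perp\subset e^\perp/e$.
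\item[(K2)] For $\xi\in e^\perp/e$, the function $\Psi_t(\xi)=\exp\big(2\pi i(\xi,\omega_t)/(e,\omega_t)\big)$ is a unit times $t^{(\xi,\lambda)}$. Its limit on $\lambda^\perp$ is the period point $\psi\colon\widetilde\Lambda\to\CC^*$ of $Y_0$, whose kernel consists of the classes of line bundles.
\item[(K3)] Regluing a double curve by $c\in\CC^*$, or moving the centre of an internal blow-up by $c$, multiplies $\psi(\xi)$ by $c^{\pm\deg\xi}$. The degree is taken on the double curve or the exceptional curve. The new surface is $d$-semistable if and only if $\psi(\Xi)=1$.
\item[(K4)] If $\lambda$ is primitive, then $\Psi$ identifies the smoothing component of the Kuranishi space of a $d$-semistable $Y_0$ with a neighbourhood of $\psi$ in the partial compactification of $\Hom(e^\perp/e,\CC^*)$ in the direction $\lambda$.
\end{enumerate}

\begin{proposition}\label{prop:cusp}
Every $\QQ$-factorial relative minimal model $X$ of our family is smooth over the cusps $\infty_1$.
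\end{proposition}
\begin{proof}
The local monodromy is unipotent and trivial on $N$, so $K_X$ is trivial near the fibre by Lemmas \ref{lem:good} and \ref{lem:E8}. A projective degeneration of K3 surfaces with unipotent monodromy has a Kulikov model $Y$ without base change \cite{HT}. Over the disc, $Y$ and $X$ are isomorphic in codimension one. Elementary modifications make the transform of a general very ample divisor of $X$ nef on $Y$ \cite[Theorem 1]{SB}, and then $Y\to X$ is a small morphism. We show that it contracts no curve.

Here $e\in T$, and $\lambda$ lifts to $T_\QQ$. The vector $\lambda$ is primitive, since otherwise the monodromy would be a proper power in $\Gamma_T$. The projection to $T_\QQ$ of a vector orthogonal to $e$ and $\lambda$ is a multiple of $e$. So by (K2), the kernel of $\psi$ on $\lambda^\perp$ is $N$.

Orient the dual complex, and send $d_B$ to the difference of the two triple points at the ends of $B$. By the triple point formula, this identifies the span of the $d_B$, modulo $\Xi$, with the root lattice $A_{\lambda^2-1}$. The lattice $\Xi^\perp/\Xi$ is unimodular, and its primitive sublattice $\lambda^\perp$ has determinant $\pm\lambda^2$. Comparing determinants shows that the complement of $\lambda^\perp$ is exactly $A_{\lambda^2-1}$.

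Suppose that a curve $C$ is contracted, and lift it to a normalized component, where it has negative square. As $X$ is $\QQ$-factorial, $C$ has degree zero on every $V_i$ and on the divisors extending classes of $P^\perp$. So $C$ defines an element $x+x'$ of $\Xi^\perp/\Xi$, with $x\in N^\vee\cap K_\QQ=L$ and $x'\in A_{\lambda^2-1}^\vee$. By adjunction and the triple point formula there are two cases.

The first is that $C$ is a $(-2)$-curve disjoint from the double locus. Then it is a Cartier divisor on $Y_0$, so it gives a root in $N\cap K_\QQ=K$, which is impossible.

The second is that $C^2=-1$, and $C$ either is a double curve or meets the double locus once. Then some $(C,d_B)$ is nonzero, so $x'\neq0$. Also $x\neq0$, because $A_{\lambda^2-1}$ is even. Hence $-1<x^2<0$, contradicting \eqref{eq:min}.
\end{proof}

At the remaining cusps the monodromy is not unipotent, and the fibre that we construct does not have normal crossings.

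\begin{proposition}\label{prop:twisted}
For $n=20$ and $n=28$, the cusp $\infty_4$ has an $h$-model for some generic $h$.
\end{proposition}
\begin{proof}
Write $n=4k$ and $K=D_j(2)$, so that $(k,j)=(5,5)$ or $(7,3)$.

\emph{Step 1: the periods.} The cusp is given by $e=2e_1-2ke_2+f$. Put $\lambda=e_1+ke_2$, so $\lambda^2=2k$, and normalize $\omega(\tau)\equiv\frac12e_2+\tau\lambda\bmod\CC e$. The local monodromy acts on $T$ by the transvection $\tau\mapsto\tau+\frac12$, and on $K$ by $-1$. So $z=t^2$, where $t=e^{2\pi i\tau}$.

The vectors of norm $-2$ in $L$ are $\pm x_1,\ldots,\pm x_j$. They are orthogonal, and together with $\frac12\sum x_i$ they generate $L$. The vectors $\delta_i=x_i+\frac12e$ are roots of $P$. The primitive sublattice $\Pi=(P\cap e^\perp)/e$ of $e^\perp/e$ is generated by the $\delta_i$ and $\frac12(\lambda+\sum\delta_i)$. The monodromy acts on $e^\perp/e$ as $\prod s_{\delta_i}$, and
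\begin{equation}\label{eq:arc}\Psi_t(\xi)=(-1)^{(\xi,e_2)}\,t^{(\xi,\lambda)},\qquad\Psi_t(\delta_i)=-1.\end{equation}

\emph{Step 2: a degeneration with this monodromy.} For $j=3$, take the smooth quadric $y_0^2=2\sum_{i=1}^4y_i^2-(\sum_{i=1}^4y_i)^2$ in $\PP^4$ and its sections $y_1=0$, $y_2=0$, $y_3=0$. These are smooth, meet pairwise in line pairs, and have two triple points. For $j=5$, take two smooth hyperplane sections of the quintic del Pezzo threefold that meet in a pentagon of lines.

In both cases the union is anticanonical. Form its pencil with a general anticanonical surface, and resolve the nodes of the total space by blowing up components. We obtain a smooth projective degeneration $Z\to\Delta$. Its central fibre has normal crossings, except at $j$ points with local equation $u_1(u_1+u_2u_3)=z$.

Make the base change $z=t^2$. Resolve the points $u_1u_2u_3=t^2$ by the standard subdivision into four triangles. At each point $u_1(u_1+u_2u_3)=t^2$, blow up the two singular axes in succession; for $j=5$, choose the orders in a cyclically symmetric way. The result is a Kulikov model $Y$ with one new ruled component over each double curve.

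Each of the $j$ special points produces two triple points, so $Y_0$ has $2k$ of them, and its invariant $\lambda$ is primitive. Each special point also produces two internal $(-1)$-curves $E_i,E_i'$ on a new component, which meet a double curve at opposite points of $\CC^*$. Contracting these curves makes the new components toric. The deck involution $\iota$ is regular on $Y$. It fixes the old components pointwise, acts by $-1$ on the rulings of the new ones, and exchanges $E_i$ and $E_i'$.

Put $\delta_i=E_i-E_i'$. Then $\psi(\delta_i)=-1$, while $\iota$ fixes $e$ and acts on $e^\perp/e$ as $\prod s_{\delta_i}$. Letting $t\to0$ in $\Psi_{-t}(\xi)/\Psi_t(\xi)=\prod\Psi_t(\delta_i)^{(\xi,\delta_i)}$ gives $\lambda\equiv\sum\delta_i\bmod2$. So we have a copy of $\Pi$ in $e^\perp/e$.

This copy is primitive. Indeed, a proper even overlattice would contain half the sum of four of the $\delta_i$, so $j=5$. By the cyclic symmetry of $\widetilde\Lambda$, the saturation would then contain all five such half sums, and hence a vector of odd norm. The primitive embedding of $\Pi$ is unique \cite[Theorem 1.14.4]{Ni}, so we may identify $e,\lambda,\delta_i$ with those of Step 1.

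\emph{Step 3: adjusting the periods.} On every component of $Y_0$, the double curves and the exceptional curves of the internal blow-ups span $H^2$ rationally. By (K3), we can therefore reglue and move centres to obtain a $d$-semistable surface $Y_0'$ whose period point is the limit of \eqref{eq:arc}. Since $\psi(\delta_i)=-1$, the centres of $E_i$ and $E_i'$ remain opposite, so $\iota$ still acts.

Lift $\iota$ to the Kuranishi family. By (K4), the arc \eqref{eq:arc} lies in the smoothing component, is transverse to the boundary, and is preserved by $\iota$, which acts on it by $t\mapsto-t$. It gives a Kulikov model $Y'$ with an involution. Over the punctured disc, $Y'/\iota$ has the same periods as our family. It also has the same monodromy, because an isometry that fixes $e$, $e^\perp/e$ and a period is trivial.

\emph{Step 4: the quotient.} Contracting the rulings of the new components gives a map $\rho\colon Y_0'\to Z_0'$. Locally over $Z_0'$ the regluings can be undone by rescaling coordinates, so $\rho$ is locally isomorphic to $Y_0\to Z_0$. In particular $\rho_*\calO=\calO$ and $R^1\rho_*\calO=0$, and $Y'$ blows down to a deformation of $Z_0'$ \cite[(11.4)]{KM}. The involution acts trivially on $Z_0'$, so this deformation descends to a deformation $Z'$ with parameter $z$.

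The surface $Z_0'$ has hypersurface singularities. So $Z'$ is smooth wherever its Kodaira-Spencer section generates $\mathcal{E}xt^1(\Omega^1_{Z_0'},\calO)$. It does so at the general point of each double curve, where the double cover has a transversal $A_1$ singularity. The restriction of this sheaf to a double curve is a line bundle of degree zero, as it is for $Z_0$. Hence the section has no zeros, and $Z'$ is smooth. Its canonical class is vertical and numerically trivial, and $Z_0'$ is reduced, so $K_{Z'}$ is trivial.

Finally, take an ample $\QQ$-divisor on $Z$ that differs from the hyperplane class by a small combination of components. It defines a class in $H^2(Z_0',\QQ)=H^2(Z',\QQ)$. This class is ample on each component once we subtract a small combination of any $(-2)$-curves arising from coincident centres. Its restriction to a general fibre is monodromy invariant, so lies in $P_\QQ^\perp\oplus\QQ e$. The class $e$ comes from a class on $Z_0'$ that vanishes on each component, so we may remove that term. A multiple of the resulting class is then a relatively ample line bundle. After a small perturbation it restricts to a generic $h$, and $Z'$ is an $h$-model by the Torelli theorem.
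\end{proof}

\subsection{Gluing the local models}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Necessity follows from Theorem \ref{thm:main} and Proposition \ref{prop:42}. By Section \ref{sec:choice}, it remains to treat the rows of Table \ref{tab:data}.

Each row has at most one point of type $4_2$ or $\infty_4$. Choose a generic $h_0$ for which that point, if present, has an $h_0$-model, using Proposition \ref{prop:26} or \ref{prop:twisted}. The same threefold is an $h$-model for every generic $h$ whose ray is close to that of $h_0$.

Let $X$ be a $\QQ$-factorial relative minimal model of the family defined by $h_0$. After flops, we may assume that the closure of a general divisor in a large multiple of $h_0$ is relatively nef. Then there is a generic $h$, with ray close to that of $h_0$, which extends to a relatively ample class on $X$. By Proposition \ref{prop:cusp}, $X$ provides $h$-models at the cusps $\infty_1$. Proposition \ref{prop:interior} provides them at all remaining points.

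Glue these models to the family over $U$. A common multiple of the extensions of $h$ glues to a relatively ample line bundle, so the result is a smooth projective threefold with a fibration of type $T_n$. Its canonical bundle is pulled back from $\PP^1$, and is trivial by \eqref{eq:degree} and \eqref{eq:two}. As in Lemma \ref{lem:good}, it has $H^1(\calO)=0$.
\end{proof}

\end{document}
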